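# Complete relational analyses for optimal phase folding of quantum programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Phase folding deletes rotation gates by adding their angles to those of other rotations. Amy and Lunderville extended it from circuits to programs with classical control flow, using relational analyses that are sound but incomplete. Optimality theorems have so far applied only to straightline circuits.

We give a *complete* analysis for quantum WHILE programs over Clifford gates and rotations with unknown angles. Programs may use measurement, reset, nested loops and recursive calls. For every fixed $w$, the analysis finds in polynomial time all linear phase identities among at most $w$ rotations of a program body, including identities that cross branch and loop boundaries. The case $w=2$ gives an optimal phase folding algorithm, among optimizations that do not rely on a gate repeating its angle between executions. For programs without resets or calls, we obtain optimality among all affine reparametrizations. We also compute the most precise affine transition relation of a call-free program, and prove lower bounds that explain the restrictions in our main theorem.

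## 1 Introduction

Non-Clifford rotations account for much of the cost of fault-tolerant quantum computation, and compilers work hard to remove them. One widely used pass is *phase folding* [3, 19]. When two rotations always act on the same bit, one absorbs the angle of the other, and nothing else in the circuit changes.

Two lines of work have advanced this pass. The first widens its scope. Amy and Lunderville [2] formulated phase folding as a relational analysis, which lets it run on programs with branches, loops and procedures. Their guarantee is one-sided: every merge found is valid. The analysis can lose information at Hadamard gates and at joins, and it never merges a gate inside a branch or loop with one outside. They leave open the computation of most precise transition relations.

The second line proves optimality. Van de Wetering, Yeung, Laakkonen and Kissinger [22], and Vandaele, Perdrix and Vuillot [21], showed that rotation merging minimizes the number of parameters in a Clifford circuit with unknown angles. These theorems concern one straightline circuit in which each parameter is used once. A program may have infinitely many paths, and its loops reuse their parameters.

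In this paper we obtain completeness and optimality for programs. We define a *phase identity* semantically, as a linear relation among the bits seen by rotation gates that holds across the whole superposition. We then reduce the recognition of phase identities, with no loss of precision, to linear algebra modulo a small power of two.

### 1.1 Contributions

Let $N$ be the size of the program and $n$ the number of qubits.

- We compute the most precise affine transition relation of a call-free program with unknown angles in time $O(n^4N)$ (Section 4).
- We decide whether an integer vector $\delta$ is a phase identity in time $N^{O(\log(2+\|\delta\|_1))}$. For fixed $w$, this finds all identities on at most $w$ gates in polynomial time and yields an optimal phase folding algorithm (Section 5).
- For programs without resets or calls, we compute all identities in polynomial time, whatever their size (Section 6).
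- We show that the logarithmic exponent is optimal under the Exponential Time Hypothesis. We also show that two natural relaxations of our notion of identity are coNP-hard and PSPACE-hard to decide (Section 7).

The table summarizes the optimality results, using terms defined in Section 3.3. All of the algorithms run in polynomial time.

| Programs | Optimal among | Source |
|---|---|---|
| straightline circuits | parsimonious reductions | [22]; see also [21] |
| branches, measurement, reset | parsimonious reductions | Theorem 10 |
| branches, loops, measurement | all reductions | Theorem 13 |
| unrestricted | parsimonious oblivious reductions | Theorem 10 |

## 2 Overview

Write $\mathsf R^\ell q$ for the gate $\mathrm{diag}(1,e^{i\theta_\ell})$ at location $\ell$, applied to qubit $q$. The analyses of [2] remove no gate from the following three programs.

**Interference across a loop.** Consider
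$$\mathsf R^1q;\ \mathsf Hq;\ \mathbf{while}\star\mathbf{do}\ \mathsf{CNOT}\,p\,q;\ \mathsf Hq;\ \mathsf R^2q,$$
where the loop body is the single $\mathsf{CNOT}$. The loop commutes with $X_q$, so the code between the rotations commutes with $Z_q$ and the rotations merge. The two Hadamard gates lie in different basic blocks, and the invariant linking them is invisible in the computational basis.

**Identities across a branch.** Consider
$$\mathsf R^1q;\ \mathbf{if}\star\mathbf{then}\ (\mathsf R^2q;\ \mathsf Hq)\ \mathbf{else}\ (\mathsf Xq;\ \mathsf R^3q).$$
On input $|x\rangle$ the gates see the bits $x$, $x$ and $1-x$. With weights $\delta=(1,-1,1)$, the bits sum to $0$ on one path and to $1$ on the other, whatever $x$ is. Shifting the angles by a multiple of $\delta$ therefore changes only a global phase, and we may use the angles $(0,\theta_2+\theta_1,\theta_3-\theta_1)$. Three $\mathsf T$ gates become one $\mathsf S$ gate.

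**Identities across a loop.** Consider
$$a:=|0\rangle;\ b:=|0\rangle;\ \mathsf{CNOT}\,q\,b;\ \mathbf{while}\star\mathbf{do}\ (\mathsf R^1q;\ \mathsf Xq;\ \mathsf{SWAP}\,a\,b);\ \mathsf R^2a.$$
In $j$ iterations gate 1 sees $x,1-x,x,\dots$, which sum to $\lfloor j/2\rfloor+(j\bmod 2)x$. Gate 2 then sees $(j\bmod 2)x$. The difference does not depend on $x$, so the gate in the loop can be deleted and its angle added to $\theta_2$. If both are $\mathsf T$ gates, the number of $\mathsf T$ gates executed drops from $j+1$ to $0$.

The last example shows the main difficulty. An identity is an equation over the reals between unboundedly many bits, while the bits themselves are governed by $\mathbb F_2$ arithmetic and interference. We proceed in three steps. We first express an identity as the vanishing of a Gaussian integer that is accumulated along each path. We then show that a false identity has a witness on which this integer is small, so it suffices to compute modulo a small $2^k$. Finally, we show that modulo $2^k$ the state needed to compute it consists of polynomials of degree below $2k$, which evolve linearly.

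## 3 Preliminaries

### 3.1 Programming model

A Pauli operator on $n$ qubits has the form $i^jX^xZ^z$ with $x,z\in\mathbb F_2^n$. Conjugation by a Clifford gate $C\in\{\mathsf H,\mathsf S,\mathsf{CNOT}\}$ permutes the Pauli operators. We use $\mathsf X$ and $\mathsf{SWAP}$ as abbreviations for Clifford circuits, and write $\Pi_q^b=|b\rangle\langle b|_q$.

We use the non-deterministic language of [2]:
$$T::=\mathbf{skip}\mid C\vec q\mid \mathsf R^\ell q\mid \mathbf{meas}\ q\mid q:=|0\rangle\mid\mathbf{call}\ p\mid T_1;T_2\mid \mathbf{if}\star\mathbf{then}\ T_1\ \mathbf{else}\ T_2\mid\mathbf{while}\star\mathbf{do}\ T.$$
A program consists of a main statement and finitely many procedure bodies. Procedures may be mutually recursive, but do not call the main statement. We assume that each has a terminating execution. Arguments are passed using swaps, and the input state is arbitrary.

The rotations of the main statement have distinct locations $1,\dots,m$. We use the usual control-flow graph of the main statement, with one edge per instruction or call and additional $\mathbf{skip}$ edges. Every node lies on an entry-to-exit walk that repeats no edge, obtained by entering each enclosing loop once.

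A *path* $\pi$ is a finite instruction sequence obtained by resolving every $\star$ and expanding every call. Its rotations, measurements and resets are its *events*, numbered $t=1,\dots,\tau$. A *history* $h\in\{0,1\}^\tau$ assigns a bit to each event. Let $K_{\pi,h}$ be the product of the instructions of $\pi$, where a rotation or measurement is read as $\Pi_q^{h_t}$ and a reset as $|0\rangle\langle h_t|_q$. The history is *feasible* if $K_{\pi,h}\neq0$.

If rotation event $t$ has angle $\varphi_t$, the path implements the isometry
$$V_\pi(\varphi)=\sum_h e^{i\varphi\cdot h}K_{\pi,h}\otimes|o(h)\rangle .$$
Here $\varphi\cdot h$ is summed over rotation events, and $o(h)$ lists the outcomes of measurements and resets. We write $\simeq$ for equality up to a scalar. Control is classical, so a phase that depends only on the path is unobservable.

### 3.2 Phase identities

For $\delta\in\mathbb R^m$, put $\delta_t=\delta_\ell$ if event $t$ executes location $\ell\le m$, and $\delta_t=0$ otherwise.

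**Definition 1.** A vector $\delta\in\mathbb R^m$ is a *phase identity* of $T$ if, on each path, $\sum_t\delta_th_t$ takes the same value on all feasible histories. The identities form a vector space $\mathrm{Id}(T)$. We write $\mathrm{Id}_w(T)$ for the span of those with at most $w$ non-zero entries.

Identities are exactly the directions in which angles can always be shifted.

**Proposition 2.** *We have $\delta\in\mathrm{Id}(T)$ if and only if $V_\pi(\varphi+\alpha\delta)\simeq V_\pi(\varphi)$ for all $\pi$, $\varphi$ and $\alpha\in\mathbb R$.*

*Proof.* The forward direction is immediate. For the converse, write $V_\pi(\varphi)=\sum_se^{i\varphi\cdot s}V_s$, where $s$ ranges over assignments of bits to the rotation events. Then $V_s\ne0$ exactly when $s$ extends to a feasible history. Differentiating the hypothesis at $\alpha=0$ gives
$$\sum_s(\delta\cdot s)e^{i\varphi\cdot s}V_s=c(\varphi)V_\pi(\varphi)$$
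for a scalar $c(\varphi)$. Multiplying by $V_\pi(\varphi)^\dagger$ shows that $c$ is a trigonometric polynomial.

Suppose $c$ has a non-zero frequency. Order integer vectors by a generic linear functional that is positive on this frequency. The top frequency on the right then exceeds every frequency of $V_\pi$, while the left has only frequencies of $V_\pi$. This is impossible. Hence $c$ is constant, and $\delta\cdot s=c$ whenever $V_s\ne0$. ∎

Angles are *static* if $\varphi_t$ depends only on the location executed. Let $\mathrm{Sym}(T)$ be the space of vectors satisfying the condition of Proposition 2 for static $\varphi$. Then $\mathrm{Id}(T)\subseteq\mathrm{Sym}(T)$. Equality holds if $T$ has no loops or calls, since no location then repeats on a path.

As in [2], rotations inside a procedure are folded with one another, by treating its body as the main statement. This is sound under recursion. A feasible history restricts to a feasible history of each activation, and each activation contributes a constant.

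### 3.3 Reductions

Following [22], a *reduction* of $T$ consists of a program $T'$ and an affine map $\theta\mapsto M\theta+c$. The program $T'$ has the same control structure and procedures as $T$, and $m'$ rotations in its main statement. Corresponding paths must satisfy $V_\pi(\theta)\simeq V'_\pi(M\theta+c)$ for all static angles. It follows that $\ker M\subseteq\mathrm{Sym}(T)$, so
$$m'\ \ge\ m-\dim\mathrm{Sym}(T).\tag{1}$$

A reduction is *parsimonious* [22] if each column of $M$ has at most one non-zero entry, so that no angle is copied to two gates.

We call a reduction *oblivious* if $\ker M\subseteq\mathrm{Id}(T)$. By Proposition 2, this means that angle vectors it identifies remain equivalent when each execution of a gate is perturbed independently. When $\mathrm{Sym}(T)=\mathrm{Id}(T)$, every reduction is oblivious.

Any $d$-dimensional space $D$ of identities gives an oblivious reduction that deletes $d$ gates in place. Choose $d$ pivot coordinates of $D$, and subtract from $\theta$ the element of $D$ that agrees with it on those coordinates.

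## 4 An exact affine relation analysis

We begin with transition relations. Hadamard gates lose no information if we track all Pauli operators, as in the Heisenberg representation [10].

A *Pauli transformer* is a homomorphism $f$ from a subgroup of the Pauli group containing $iI$ into the Pauli group, with $f(iI)=iI$. Each instruction $e$ has a transformer $f_e$:

- A Clifford gate maps every $Q$ to $C^\dagger QC$.
- A rotation or measurement of $q$ is the identity on the operators commuting with $Z_q$.
- A reset of $q$ has the same domain, and deletes the factor $Z_q$ if present.

For $\pi=e_1\cdots e_j$, let $f_\pi=f_{e_1}\circ\cdots\circ f_{e_j}$ as a partial map. Checking each instruction shows that, whenever $f_\pi(Q)$ is defined,
$$(Q\otimes I)V_\pi(\varphi)=V_\pi(\varphi)f_\pi(Q)\quad\text{for all }\varphi.\tag{2}$$

The join $f\sqcup g$ is the restriction of $f$ to the subgroup on which $f$ and $g$ are both defined and equal. The analysis starts with $F_{\rm entry}=\mathrm{id}$ and all other nodes unreached. It applies $F_v:=F_v\sqcup(F_u\circ f_e)$ to edges $e:u\to v$ until nothing changes.

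**Theorem 3.** *Let $T$ be call-free. The following are equivalent.*

1. *The relation $a\cdot x'\oplus b\cdot x=c$ holds whenever $\langle x',o|V_\pi(\theta)|x\rangle\neq0$, for all paths, outcomes and static angles.*
2. *$F_{\rm exit}(Z^a)=(-1)^cZ^b$.*

*A basis of these relations is computable in time $O(n^4N)$.*

*Proof.* We have $(f\sqcup g)\circ f_e=(f\circ f_e)\sqcup(g\circ f_e)$. For a distributive analysis the fixed point equals the join over all paths [14], so $F_{\rm exit}=\bigsqcup_\pi f_\pi$. Comparing matrix entries, statement 1 says
$$(Z^a\otimes I)V_\pi(\theta)=(-1)^cV_\pi(\theta)Z^b\quad\text{for all }\pi,\theta.\tag{3}$$
By (2) and the injectivity of $V_\pi$, it remains to show that (3) forces every $f_\pi(Z^a)$ to be defined.

Suppose not. Write $\pi=\rho e\sigma$, where $Q=f_\sigma(Z^a)$ is defined, $e$ is an event on $q$, and $Q$ anticommutes with $Z_q$. Replace $\rho$ by a simple path to the source of $e$, which does not use $e$. Now compute $V_\pi^\dagger(Z^a\otimes I)V_\pi$ backwards. The suffix $\sigma$ yields $Q$ for all angles. A measurement or reset then yields $0$, and a rotation yields an operator whose average over its angle is $0$. The prefix $\rho$ does not depend on that angle. The result therefore has average $0$, whereas by (3) it is always $(-1)^cZ^b$.

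A transformer is stored as at most $2n$ generators and their images. To compute a join, intersect the two graphs modulo phases, and then take the kernel of the sign character $Q\mapsto f(Q)g(Q)^{-1}$. Joins, compositions and the final restriction to $Z$-type operators each take $O(n^3)$ time by Gaussian elimination. Each $F_v$ changes at most $2n+1$ times, and there are $O(N)$ edges. ∎

This analysis handles the first example of Section 2. The other two are not relations between a pre-state and a post-state, and need a different domain.

## 5 Complete phase folding

### 5.1 From identities to runs

Add a reference copy of each qubit, and prefix the main statement with Clifford gates preparing Bell pairs. An operator is non-zero exactly when it does not annihilate the maximally entangled state. After doubling $n$, we may thus take "feasible" to mean $K_{\pi,h}|0\rangle\ne0$.

Fix a path and give each event $t$ a fresh qubit, also called $t$. Replace a rotation or measurement of $q$ by a $\mathsf{CNOT}$ from $q$ to $t$. Replace a reset of $q$ by a swap of $q$ and $t$. The resulting Clifford circuit $U$ satisfies
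$$U|0\rangle=\sum_hK_{\pi,h}|0\rangle\otimes|h\rangle.$$
Let $U_t$ be the part of $U$ before event $t$. Only event $t$ touches qubit $t$, so
$$U^\dagger Z_tU|0\rangle=U_t^\dagger Z_qU_t|0\rangle=\eta_t|a_t\rangle$$
for some $\eta_t\in\{\pm1,\pm i\}$ and $a_t\in\mathbb F_2^{n+\tau}$.

A *run* is a pair $(\pi,r)$ with $r\in\mathbb F_2^{n+\tau}$. We view $r$ as $n$ initial choices, followed by one choice at each event. The *signature* $\mu(\pi,r)\in\mathbb Z[i]^m$ has entries
$$\mu_\ell=\sum\{\eta_t: t\text{ executes }\ell\text{ and }r\cdot a_t=1\}.$$
The contribution of an event depends only on the part of the run before it.

**Lemma 4.** *For $\delta\in\mathbb R^m$ and a path $\pi$, the following are equivalent.*

1. *$\sum_t\delta_th_t$ is constant on feasible histories.*
2. *$\sum_{t:a_t=a}\delta_t\eta_t=0$ for every $a\ne0$.*
3. *$\delta\cdot\mu(\pi,r)=0$ for every $r$.*

*Proof.* Statement 1 says that $U|0\rangle$ is an eigenvector of $\sum_t\delta_tZ_t$. Applying $U^\dagger$, this says that $\sum_t\delta_t\eta_t|a_t\rangle$ is a multiple of $|0\rangle$, which is statement 2. Moreover,
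$$2\,\delta\cdot\mu(\pi,r)=\sum_t\delta_t\eta_t\bigl(1-(-1)^{r\cdot a_t}\bigr).\tag{4}$$
The functions $r\mapsto1-(-1)^{r\cdot a}$ for $a\ne0$ are linearly independent, so statements 2 and 3 are equivalent. ∎

### 5.2 Small witnesses

Signatures can grow without bound in a loop. A false identity nevertheless always fails by a small amount.

For each node $u$ of the main graph, fix a *completion* $\sigma_u$. This is a simple path from $u$ to the exit, with calls expanded in some terminating way and all new bits of $r$ set to $0$. It executes each location $\ell\le m$ at most once.

**Lemma 5.** *If $\delta\notin\mathrm{Id}(T)$, there are a run with signature $\mu$ and a vector $D\in\mathbb Z[i]^m$ such that $\delta\cdot\mu=\delta\cdot D\ne0$. Moreover, $|D_\ell|\le3$ for all $\ell$, and $\delta'\cdot D=0$ for all $\delta'\in\mathrm{Id}(T)$.*

*Proof.* By Lemma 4, some run has a signature not annihilated by $\delta$. Let it visit the nodes $u_0,\dots,u_L$ of the main graph. Let $\rho_j$ be its prefix up to $u_j$, including the initial choices. Write $\mu^j$ for the signature of $\rho_j\sigma_{u_j}$, and put $\mu^{-1}=0$.

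Since $\delta\cdot\mu^L\ne0$, there is a least $j$ with $\delta\cdot\mu^j\neq0$. Take $\mu=\mu^j$ and $D=\mu^j-\mu^{j-1}$. The contributions of the common prefix cancel in $D$. What remains comes from at most one edge and two completions, so $|D_\ell|\le3$. Every identity annihilates $D$ by Lemma 4. ∎

### 5.3 A modular domain

We now compute (4) one instruction at a time. Put $\langle\tilde r|=\sum_a(-1)^{r\cdot a}\langle a|$. For a prefix of a run with circuit $U'$, define a function of $x,z\in\mathbb F_2^n$ by
$$\gamma(x,z)=\langle\tilde r|\,U'^\dagger X^xZ^z\,U'|0\rangle .$$
Let $\gamma_0$ be the same function with $r$ replaced by $0$. Initially $\gamma(x,z)=(-1)^{\sum_qr_qx_q}$. Conjugating $X^xZ^z$ by the next gate of $U$ gives the following updates, where brackets denote substitution.

| Instruction | New value of $\gamma$ |
|---|---|
| $\mathsf Hq$ | $(-1)^{x_qz_q}\,\gamma[x_q\leftrightarrow z_q]$ |
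| $\mathsf Sq$ | $(-i)^{x_q}\,\gamma[z_q\leftarrow z_q\oplus x_q]$ |
| $\mathsf{CNOT}\,p\,q$ | $\gamma[x_q\leftarrow x_q\oplus x_p,\ z_p\leftarrow z_p\oplus z_q]$ |
| rotation or measurement of $q$ | $(-1)^{r_tx_q}\,\gamma$ |
| reset of $q$ | $(-1)^{r_tx_q}\,\gamma[x_q\leftarrow0,\ z_q\leftarrow0]$ |

Just before an event $t$ on $q$ we have $\gamma(0,e_q)=\eta_t(-1)^{r\cdot a_t}$, where $e_q$ is a standard basis vector. We keep an accumulator, initially $0$, and at each rotation set
$$\mathit{acc}:=\mathit{acc}+\delta_t\bigl(\gamma_0(0,e_q)-\gamma(0,e_q)\bigr).$$
By (4), its final value is $2\,\delta\cdot\mu$. For each choice of $r_t$, the update is linear in the triple $(\gamma_0,\gamma,\mathit{acc})$. These triples lie in a space of exponential dimension, but the dimension collapses modulo $2^k$.

**Lemma 6.** *On every prefix of every run, $\gamma$ and $\gamma_0$ are congruent modulo $2^k$ to multilinear polynomials over $\mathbb Z[i]$ of degree less than $2k$.*

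*Proof.* Regard the $2n$ bits $y_j$ of $(x,z)$ as integers, and put $g_j=(1+i)y_j$. Let $B$ be the $\mathbb Z[i]$-span of the functions $g_S=\prod_{j\in S}g_j$. It is a ring, since $g_j^2=(1+i)g_j$. It contains every multiplier in the table, because
$$(-1)^{y_j}=1-(1-i)g_j,\qquad(-i)^{y_j}=1-g_j,\qquad(-1)^{y_jy_l}=1+i\,g_jg_l .$$
It is also closed under the substitutions in the table, because
$$(1+i)(y_j\oplus y_l)=g_j+g_l-(1-i)g_jg_l .$$
Hence $\gamma,\gamma_0\in B$ throughout the run. Finally, $(1+i)^{2k}=(2i)^k$, so $g_S\equiv0\pmod{2^k}$ whenever $|S|\ge2k$. ∎

Let $\delta$ be integral. Modulo $2^k$, we store a triple by the real and imaginary parts of its multilinear coefficients, which are unique. This is a vector of dimension $\Delta=O((2n+1)^{2k})$ over $\mathbb Z/2^k$.

An instruction $e$ and a bit $b$ define a $\Delta\times\Delta$ matrix $A_{e,b}$: perform the update with $r_t=b$, then discard monomials of degree at least $2k$. By Lemma 6, the discarded coefficients are zero on actual runs.

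Our abstract values are submodules of the $\Delta\times\Delta$ matrices over $\mathbb Z/2^k$, in the manner of Müller-Olm and Seidl [17, 18]:
$$\begin{aligned}
\mathcal M(\mathbf{skip})&=\mathrm{span}\{I\},\\
\mathcal M(e)&=\mathrm{span}\{A_{e,0},A_{e,1}\},\\
\mathcal M(T_1;T_2)&=\mathrm{span}\{A_2A_1:A_1\in\mathcal M(T_1),\,A_2\in\mathcal M(T_2)\},\\
\mathcal M(\mathbf{if}\star\mathbf{then}\ T_1\ \mathbf{else}\ T_2)&=\mathcal M(T_1)+\mathcal M(T_2),\\
\mathcal M(\mathbf{while}\star\mathbf{do}\ T)&=\mathrm{span}\{I\}+\mathcal M(T;\mathbf{while}\star\mathbf{do}\ T),\\
\mathcal M(\mathbf{call}\ p)&=\mathcal M(\text{body of }p).
\end{aligned}$$
We take the least solution of these equations.

**Theorem 7.** *Given a program $T$ and $\delta\in\mathbb Z^m$, one can decide whether $\delta\in\mathrm{Id}(T)$ in time $N^{O(\log(2+\|\delta\|_1))}$.*

*Proof.* Choose the least $k\geq1$ with $2^k>6\|\delta\|_1$. Matrix multiplication is bilinear, so by induction on derivations $\mathcal M(T)$ is exactly the span of the matrices of the runs of $T$. To account for the initial choices, start from the triple $(1,1,0)$ and prefix $T$ with one measurement update per qubit.

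Accept if every generator of the resulting module sends $(1,1,0)$ to a triple with $\mathit{acc}=0$. By linearity, we accept exactly when $2\,\delta\cdot\mu\equiv0\pmod{2^k}$ on every run. If $\delta$ is an identity, this holds by Lemma 4. Otherwise Lemma 5 gives a run with
$$0<|2\,\delta\cdot\mu|\le6\|\delta\|_1<2^k,$$
and such a Gaussian integer is not divisible by $2^k$.

A strictly increasing chain of submodules has length at most $k\Delta^2$, because each step at least doubles the cardinality. Iterating the $O(N)$ equations from the zero module therefore makes $O(Nk\Delta^2)$ changes. Sums, products and membership tests take time polynomial in $k$ and $\Delta$, using echelon forms over $\mathbb Z/2^k$ [18]. The total is $N^{O(k)}$. ∎

**Theorem 8 (Completeness).** *For every fixed $w$, a basis of $\mathrm{Id}_w(T)$ is computable in polynomial time. Hence $\dim\mathrm{Id}_w(T)$ rotations can be deleted in polynomial time.*

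*Proof.* The real and imaginary parts of the vectors $D$ in Lemma 5 show that $\mathrm{Id}(T)$ is defined by homogeneous equations with integer coefficients in $[-3,3]$. By Cramer's rule, the identities supported on any given $w$ locations are spanned by integer vectors with entries at most $(3w)^w$ in absolute value. For fixed $w$ there are $O(m^w)$ such candidates, each of bounded norm. Test them using Theorem 7, and delete gates as in Section 3.3. ∎

### 5.4 An optimal phase folding algorithm

Call a location $\ell$ *null* if $e_\ell\in\mathrm{Id}(T)$. Even when two gates execute different numbers of times, an identity between them is a plain sum or difference.

**Lemma 9.** *Let $\ell\neq\ell'$ be non-null. If $\alpha e_\ell+\beta e_{\ell'}\in\mathrm{Id}(T)$ with $\alpha,\beta\ne0$, then $\alpha=\pm\beta$.*

*Proof.* Since $\ell$ is not null, some run executes it at an event with $r\cdot a_t=1$. Cut the run just after the first such event and append a completion. A simple path starting at the target of the edge $\ell$ cannot use that edge, so the new run has $\mu_\ell=\eta_t$, a unit of $\mathbb Z[i]$. By Lemma 4,
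$$\alpha/\beta=-\mu_{\ell'}/\mu_\ell\in\mathbb Z[i]\cap\mathbb R=\mathbb Z.$$
By symmetry $\beta/\alpha\in\mathbb Z$ as well. ∎

For non-null locations, write $\ell\sim\ell'$ if $e_\ell-s\,e_{\ell'}\in\mathrm{Id}(T)$ for some sign $s$. This is an equivalence relation because $\mathrm{Id}(T)$ is a vector space. The sign is unique because $\ell$ is not null.

> **Algorithm 1 (Fold).**
> 1. Test every $e_\ell$ and every $e_\ell\pm e_{\ell'}$ using Theorem 7.
> 2. Delete the null gates.
> 3. Choose a representative $\ell_0$ of each $\sim$-class. For every other member $\ell$, with $e_\ell-s\,e_{\ell_0}\in\mathrm{Id}(T)$, add $s\theta_\ell$ to $\theta_{\ell_0}$ and delete $\ell$.

**Theorem 10 (Optimality).** *Algorithm 1 runs in polynomial time and returns a parsimonious oblivious reduction. No parsimonious oblivious reduction has fewer rotations. If $T$ has no loops or calls, no parsimonious reduction has fewer rotations.*

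*Proof.* The algorithm makes $O(m^2)$ tests, each with $\|\delta\|_1\le2$. Every step subtracts a multiple of an identity from $\theta$, and is sound by Proposition 2. The identities used span the kernel of the resulting map, and each angle goes to at most one gate.

Now let $M$ be the matrix of any parsimonious oblivious reduction. If column $\ell$ is zero, then $e_\ell\in\ker M$ and $\ell$ is null. So each non-null location has a non-zero entry in exactly one row. If two such locations share a row, a combination of them with non-zero coefficients lies in $\ker M$, and they are equivalent by Lemma 9. Hence $M$ has at least as many rows as there are classes. Without loops or calls, every reduction is oblivious. ∎

The new angles are signed sums of the old ones, so the number of $\mathsf T$ gates in the program text never increases.

**Remark 11.** Algorithm 1 finds every merge and deletion of rotations made by the affine algorithm of [2]. That algorithm abstracts a rotation by the relation $x_q'=x_q$, which is also sound for both projectors $\Pi_q^b$. Its conclusions therefore hold on every feasible history. The examples of Section 2 show that the improvement is strict.

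**Corollary 12.** *On a straightline program without calls, Algorithm 1 is optimal among all reductions.*

*Proof.* There is one path, and it executes each location once. The real and imaginary parts of the equations in Lemma 4(2) have coefficients $\pm1$ and involve disjoint sets of variables. Hence $\mathrm{Sym}(T)=\mathrm{Id}(T)=\mathrm{Id}_2(T)$, and Algorithm 1 meets the bound (1). ∎

For circuits, then, dropping parsimony does not lower the optimum, as was expected in [22]. For programs it can. The second example of Section 2 has an identity on three gates and none on two.

## 6 Programs without resets

Without resets we can find identities of every size, and obliviousness is automatic.

**Theorem 13.** *If $T$ has no resets or calls, then $\mathrm{Sym}(T)=\mathrm{Id}(T)$, and a basis is computable in polynomial time. Consequently a reduction with the fewest rotations, among all reductions, is computable in polynomial time.*

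*Proof.* A *potential* for $\delta$ assigns an operator $G_u$ to each node, with $G_{\rm entry}=G_{\rm exit}=0$. On each edge $u\to v$ it must satisfy:

- $G_v=CG_uC^\dagger$ for a Clifford gate, with $C=I$ for $\mathbf{skip}$;
- $[G_u,Z_q]=0$ and $G_v=G_u$ for $\mathbf{meas}\ q$;
- $[G_u,Z_q]=0$ and $G_v=G_u+\delta_\ell Z_q$ for $\mathsf R^\ell q$.

*A potential gives an identity.* By induction on a prefix $\rho$ ending at $u$,
$$G_uK_{\rho,h}=\Bigl(\sum_t\delta_t(-1)^{h_t}\Bigr)K_{\rho,h}.$$
At the exit, this gives $\sum_t\delta_th_t=\frac12\sum_t\delta_t$ on every feasible history.

*Every $\delta\in\mathrm{Sym}(T)$ has a potential.* Write rotations as $R=e^{-i\theta_\ell Z_q/2}$, which changes each $V_\pi$ only by a scalar. Put $\partial=2i\sum_\ell\delta_\ell\,\partial/\partial\theta_\ell$, so that $\partial R=\delta_\ell Z_qR$. Let $L_{\rho,o}$ be the operator of a path segment $\rho$ with outcomes $o$. As there are no resets,
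$$\sum_oL_{\rho,o}^\dagger L_{\rho,o}=\sum_oL_{\rho,o}L_{\rho,o}^\dagger=I.$$
Define
$$G_\rho=\sum_o(\partial L_{\rho,o})L_{\rho,o}^\dagger,\qquad E_\sigma=\sum_oL_{\sigma,o}^\dagger\,\partial L_{\sigma,o}.$$
Appending an instruction to $\rho$ sends $G_\rho$ to
$$CG_\rho C^\dagger,\qquad\sum_b\Pi_q^bG_\rho\Pi_q^b,\qquad\text{or}\qquad RG_\rho R^\dagger+\delta_\ell Z_q.\tag{5}$$
Hence $G_\rho$ is traceless, and by the symmetric argument so is $E_\sigma$.

For a complete path $\rho\sigma$, differentiating the symmetry gives
$$\partial(L_{\sigma,o'}L_{\rho,o})=c\,L_{\sigma,o'}L_{\rho,o},$$
where the scalar $c$ does not depend on the outcomes. Multiply on the right by $L_{\rho,o}^\dagger$ and sum over $o$ to get $\partial L_{\sigma,o'}+L_{\sigma,o'}G_\rho=cL_{\sigma,o'}$. Multiply on the left by $L_{\sigma,o'}^\dagger$ and sum over $o'$ to get $E_\sigma+G_\rho=cI$. Taking traces shows $c=0$. Thus
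$$G_\rho=-E_\sigma,\qquad\partial L_{\sigma,o'}=-L_{\sigma,o'}G_\rho.\tag{6}$$

By (6), $G_\rho$ is the same for all prefixes ending at a node $u$. Call it $G_u$. We can choose $\rho$ and $\sigma$ through $u$ with no edge in common. Then $G_\rho$ and $E_\sigma$ depend on disjoint sets of angles, so $G_u$ is independent of $\theta$. Empty segments give $G_{\rm entry}=G_{\rm exit}=0$.

The Clifford rule follows from (5). For a rotation, (5) holds for all $\theta_\ell$ with constant $G_u$ and $G_v$, which forces the rotation rule. For a measurement, apply the second equation of (6) at both ends of the edge. This gives $L_{\sigma,o'}(\Pi_q^bG_u-G_v\Pi_q^b)=0$ for all $o'$, where $\sigma$ runs from $v$ to the exit. Hence $\Pi_q^bG_u=G_v\Pi_q^b$ for both $b$. Summing over $b$ gives $G_u=G_v$, and commutation follows. We conclude that $\mathrm{Sym}(T)=\mathrm{Id}(T)$.

*Computation.* Fix a spanning tree directed away from the entry. Any potential satisfies $G_u=\sum_\ell\delta_\ell P_{\ell,u}$, summed over the rotations on the tree path to $u$. Here $P_{\ell,u}$ is the rotation's $Z_q$, conjugated by the later Clifford gates on that path. Substitute these expressions into the conditions on a potential and compare Pauli coefficients. This gives polynomially many linear equations in $\delta$, with small integer coefficients. Deleting $\dim\mathrm{Id}(T)$ gates as in Section 3.3 meets the bound (1). ∎

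## 7 Limits of complete phase folding

Our polynomial bound for general programs rests on three choices. Identities have bounded size, they may not exploit the repetition of an angle, and the global phase may not depend on measurement outcomes. Dropping any one of these makes the decision problem hard.

**Theorem 14.** *The following hold for call-free programs.*

1. *Under the Exponential Time Hypothesis, membership in $\mathrm{Id}(T)$ cannot be decided in time $N^{o(\log\|\delta\|_1)}$, even for $\delta\in\{0,\pm1\}^m$.*
2. *Deciding whether $e_\ell-e_{\ell'}\in\mathrm{Sym}(T)$ is coNP-hard.*
3. *It is PSPACE-hard to decide whether a rotation can be deleted, for all angles, up to a phase that may depend on both the path and the outcomes.*

*Proof.* A program can run a deterministic finite automaton on its own branch choices. Use one qubit per state, with only the current state's qubit set to $1$. To read a letter, reset a scratch register, apply a $\mathsf{CNOT}$ from each state to the scratch copy of its successor, and swap the registers. The parity of the accepting states is a *flag* bit, determined by the path.

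(1) By the sparsification lemma [12], the hypothesis implies that 3-SAT with $\nu$ variables and $O(\nu)$ clauses has no $2^{o(\nu)}$-time algorithm. Split the clauses into $k=\lceil\sqrt\nu\,\rceil$ groups of size $O(k)$. The assignments satisfying one group are recognized by an automaton with $2^{O(k)}$ states, which counts positions and stores the group's variables.

A loop feeds the same non-deterministic bits to all $k$ automata, producing flags $b_1,\dots,b_k$. Let $d$ be a separate input qubit. For each $S\subseteq\{1,\dots,k\}$, apply a rotation to the parity $d\oplus\bigoplus_{j\in S}b_j$, and give it weight $\delta_S=(-1)^{|S|}$. Then
$$\sum_t\delta_th_t=-\tfrac12(-1)^d\prod_{j=1}^k\bigl(1-(-1)^{b_j}\bigr).$$
This depends on $d$ exactly when all flags are $1$. So $\delta$ is an identity if and only if the formula is unsatisfiable. As $N=2^{O(k)}$ and $\|\delta\|_1=2^k$, the stated running time would be $2^{o(\nu)}$.

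(2) Let the qubits $x$ hold an assignment to a 3-CNF formula. We build a circuit $W$ from Clifford gates and rotations $e^{-i\theta Z_d/2}$ on one qubit $d$, all with the same angle $\theta$. Conjugation by $\mathsf X$ inverts such a rotation. Conditioning this conjugation on a literal lets two rotations implement $e^{-i\theta Z}$ if the literal is true, and $I$ otherwise. For any axis $A\in\{X,Y,Z\}$, we can thus implement $e^{-ij\theta A}$, where $j$ counts the true literals of a clause.

For a list of clauses and an axis $A$, recursively build operators $W_1,W_2$ for the two halves of the list, using the other two axes. Return $W_1W_2W_1^{-1}W_2^{-1}$. The size is quadratic in the number of clauses. If some clause is false, the result is $I$. Otherwise it is $I+ic\,\theta^pA+O(\theta^{p+1})$ with $p\geq 1$ and real $c\ne0$. This follows by induction from
$$W_1W_2W_1^{-1}W_2^{-1}-I=[W_1-I,\,W_2-I]\,W_1^{-1}W_2^{-1}.$$
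With $A=X$ at the root, $W|0\rangle$ is a basis state for all $\theta$ exactly when $x$ falsifies the formula.

Write $W$ as $C_0;\mathsf R;C_1;\cdots;\mathsf R;C_L$ with Clifford blocks $C_j$. The program chooses $x$ non-deterministically and resets $d$. Its loop body chooses some $j<L$, applies $C_j$, feeds $j$ to an automaton, and then applies a single shared rotation to $d$. The automaton accepts only the word $0,1,\dots,L-1$. After the loop, the program applies $C_L$ and computes the flag $b$. It then applies $\mathsf R^\ell$ to $d$ and $\mathsf R^{\ell'}$ to $d\oplus b$.

A shift by $\alpha(e_\ell-e_{\ell'})$ does nothing if $b=0$. If $b=1$, the loop and $C_L$ have executed $W$, and the shift multiplies $|d\rangle$ by $e^{i\alpha(2d-1)}$. So $e_\ell-e_{\ell'}\in\mathrm{Sym}(T)$ if and only if the formula is unsatisfiable.

(3) We reduce from acceptance by a deterministic linear-bounded automaton, which is PSPACE-complete. Use one qubit for each (state, head position) pair and one for each (cell, symbol) pair. The program rotates an input qubit $d$ and resets all the other qubits. It then applies a $\mathsf{CNOT}$ from $d$ to each qubit describing the initial configuration.

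Each loop iteration guesses a state, position and symbol for which the machine has a move. It measures all other (state, position) qubits and the other symbol qubits of that cell, then performs the move by at most two swaps. After the loop, the program measures every (state, position) qubit with a non-accepting state.

If $d=0$, all these measurements return $0$. If $d=1$, they all return $0$ exactly when the path follows an accepting computation. On such a path the two values of $d$ share their outcomes, so the rotation contributes a relative phase. On every other path the outcomes determine $d$, so the rotation contributes a scalar. The gate can be deleted if and only if the machine does not accept. ∎

## 8 Conclusion

We have given a complete phase folding analysis for quantum programs with unknown angles. In polynomial time it finds every identity of bounded size, and it extends optimality guarantees from circuits to programs with classical control.

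The results have two practical limits. First, the general algorithm has a large exponent: testing a pair of gates uses $k=4$, and hence polynomials of degree seven. We have not implemented it, and lowering this cost is the main open problem. Second, we do not use the particular values of angles. Our results therefore do not subsume the Toffoli-based non-linear optimizations of [2]. Completeness in that setting is unlikely to be tractable, since parameter minimization with fixed $\mathsf T$ gates is NP-hard already for circuits [22].

### 8.1 Related work

**Quantum circuit optimization.** Phase folding originates in [3, 19], and was extended to arbitrary Pauli axes in [15, 24]. Albarghouthi [1] gives a randomized linear-time version for circuits. The closest optimality results are [21, 22], and our notions of reduction and parsimony come from [22]. Reed–Muller methods [4] and the block commutations of Wang and Cong [23] exploit specific angles or relations between angles, and are complementary to our analysis.

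**Quantum program optimization.** The language, the relational view of folding and the use of summaries are due to Amy and Lunderville [2]. Fulginiti and Chen [8] propagate constants through the branches of dynamic circuits. Both works establish soundness. We know of no earlier completeness theorem for phase folding in the presence of loops.

**Relational program analysis.** Section 4 follows the pattern of Karr's analysis [13]. Spans of matrices as exact procedure summaries, including over $\mathbb Z/2^k$, are due to Müller-Olm and Seidl [17, 18]. What is new here is the reduction of phase identities to that setting, through Lemmas 4–6. The trade between degree and divisibility by two in Lemma 6 is familiar from phase polynomials [4], and the bits $r$ play the role of a random Pauli frame [9]. Our lower bounds adapt standard automata-intersection arguments [7, 16] and Barrington's commutator technique [5]. Commutator trees also appear in recent work on parametrized circuits [25].

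**Quantum abstract interpretation.** Stabilizer abstractions have been used for entanglement analysis [11], circuit simulation [6] and program logics [20]. The transformers of Section 4 belong to this tradition. Theorem 3 adds that, for unknown angles, they miss no affine transition relation of a call-free program.
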